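# Kinematic isotropization and isotropic singularities in inhomogeneous cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial singularity of perfect fluid cosmologies without symmetry, with $p=(\gamma-1)\mu$, $1\le\gamma<2$, and any cosmological constant. We assume only that the Hubble-normalized shear, vorticity and density gradient, and the deviation of the density parameter from 1, stay below a constant $\delta(\gamma)$ on a tube of flow lines. No bound is imposed on their derivatives, on the spatial connection or on the Weyl curvature. We prove that the fluid is then irrotational and that the singularity is isotropic. The line element has an asymptotic expansion to all orders, and is uniquely determined near the singularity by a smooth limiting 3-metric. This removes the hypotheses on spatial derivatives from the early-time result of Lim, van Elst, Uggla and Wainwright, and gives a converse to a theorem of Goode and Wainwright.

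PACS numbers: 04.20.Dw, 04.20.Ex, 04.20.Ha, 98.80.Jk

## 1 Introduction

Lim, van Elst, Uggla and Wainwright [1] (LEUW hereafter) studied cosmologies without symmetry, or $G_0$ cosmologies, whose Hubble-normalized variables approach the de Sitter values at late times or the flat Friedmann–Lemaître (FL) values at early times. Their expansions rest on two further hypotheses. The first is that spatial coordinate derivatives stay bounded and decay as fast as the variables themselves. The second is that the expansions may be differentiated. LEUW asked whether PDE methods could justify the assumption of bounded derivatives.

At late times, nonlinear stability has since been proved for $1\le\gamma\le\frac43$ [2]. At early times the flat FL solution is unstable, so the question cannot be answered by a stability theorem. In this paper we treat the early-time problem.

Formal quasi-isotropic expansions go back to Lifshitz and Khalatnikov [3]; see [4] for general $\gamma$. Motivated by Penrose's Weyl curvature hypothesis [5], Goode and Wainwright [6] defined an isotropic singularity as one that can be removed by a conformal rescaling. They showed that a flow which is regular at such a singularity is kinematically isotropic: the expansion dominates the shear, vorticity and acceleration. Goode [7] showed that the vorticity vanishes. Newman and Claudel [8] proved existence and uniqueness from a 3-metric on the singularity for radiation. Anguige and Tod [9] extended this to $1<\gamma\le2$, and to dust with Bianchi symmetry. The results in [6–9] all start from the conformal extension.

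Less is known about when the extension exists. Lübbe and Tod [10] construct one from bounds on the tractor curvature and its derivatives. For scalar fields, Ringström [11] and Franco-Grisales and Ringström [12] show that suitable solutions induce data on the singularity. The latter work passes from $C^2$ bounds with prescribed rates to smooth asymptotics. Beyer *et al* [13] prove isotropization for small perturbations of ekpyrotic scalar field models, where the isotropic state is stable.

We show that kinematic isotropy, together with matter domination, forces the conformal extension to exist. The hypothesis is a small bound on one gauge-invariant scalar. Neither convergence nor a rate is assumed, and the derivatives of the normalized variables may be arbitrarily large. The result is local in space and includes dust.

The main step is a weighted spacetime estimate that turns smallness into exponential decay. It draws on several earlier ideas. Klainerman and Rodnianski [14] showed, in vacuum and over finite times, that the deformation tensor of a timelike field can control a solution. We prove our interpolation inequality by integration by parts, as Hamilton [15] does for Riemannian metrics. We combine a top-order energy estimate with lower-order transport estimates, as in work on stable big bang formation [12, 16]. The unstable shear mode is estimated from the singularity, as in LEUW.

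Sec. 2 sets out the equations. The theorems and their consequences are stated in Sec. 3 and discussed in Sec. 4. The appendices contain the proofs.

## 2 Evolution equations and constraints

### 2.1 Variables

We consider smooth solutions of $G_{ab}+\Lambda g_{ab}=(\mu+p)u_au_b+pg_{ab}$, with $\mu>0$, $p=(\gamma-1)\mu$, $1\le\gamma<2$ and $\Lambda\in\mathbb R$. Put
$$\beta=\tfrac12(3\gamma-2)\in[\tfrac12,2),\qquad \kappa=3(\gamma-1)=2\beta-1 .$$
We use the 1+3 covariant formalism [17] relative to the fluid velocity $u$. On spatial tensors, a dot is the Fermi derivative and $D$ is the projected derivative. Angle brackets denote the symmetric tracefree part. The Hubble scalar, shear, vorticity and acceleration are $H,\sigma,\omega,\dot u$, and $E,B$ are the electric and magnetic Weyl tensors.

Define $\mathfrak h$, a length scale $\ell$, a time $\tau$ and the density gradient $\zeta$ by
$$\mathfrak h=\sqrt{\mu/3}=\beta^{-1}\ell^{-(\beta+1)},\qquad \tau=-\ln\ell,\qquad \zeta=D\ln\ell=-\frac{D\mu}{3\gamma\mu}.$$
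The density parameter is $\Omega=\mathfrak h^2/H^2$. With the Euler equations we obtain
$$\dot\tau=-H,\qquad \dot u=\kappa\zeta,\qquad \dot{\mathfrak h}=-(\beta+1)H\mathfrak h,\qquad D\mathfrak h=-(\beta+1)\mathfrak h\zeta. \tag{1}$$
We also put
$$\chi=H-\mathfrak h,\qquad \lambda=\Lambda/\mathfrak h,\qquad P=(\chi,\sigma,\omega,\dot u,\lambda).$$

Write $\mathcal DT=(\dot T,DT)$. A *monomial* is an integer power of $\mathfrak h$ times a contraction of $r\ge1$ factors $\mathcal D^jP$ or $\mathcal D^j\zeta$, formed with the spatial metric $h_{ab}$ and volume element. We give $\mathcal D^jP$ order $j$ and $\mathcal D^j\zeta$ order $j+1$, and add orders in a product. The extra order of $\zeta$ allows us to include dust.

Let $\mathcal L_n$ denote the finite sums of monomials of equal physical dimension and of order at most $n$, with coefficients depending only on $\gamma$. Let $\mathcal Q_n\subset\mathcal L_n$ denote the sums in which every monomial has $r\ge2$. By (1),
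$$\mathcal D\mathcal L_n\subset\mathcal L_{n+1},\qquad \mathcal D\mathcal Q_n\subset\mathcal Q_{n+1}.$$

### 2.2 The Einstein–Euler equations

The following are Eqs. (29)–(32), (34), (40), (41), (45) and (46) of [17] in our variables, together with the equations for $\zeta$ and $\lambda$ implied by (1). A star denotes a contraction with constant coefficients.

*Evolution equations:*
$$\dot\chi=(\beta-1)\mathfrak h\chi+\tfrac13D^a\dot u_a+\tfrac13\mathfrak h\lambda+\mathcal Q_0, \tag{2}$$
$$\dot\sigma_{ab}=-2\mathfrak h\sigma_{ab}-E_{ab}+D_{\langle a}\dot u_{b\rangle}+\mathcal Q_0, \tag{3}$$
$$\dot\omega_a=(\kappa-2)H\omega_a+\sigma_{ab}\omega^b, \tag{4}$$
$$\dot\zeta=D\chi+(\beta-3)\mathfrak h\zeta+\zeta*(\chi,\sigma,\omega),\qquad \dot\lambda=(\beta+1)H\lambda, \tag{5}$$
$$\dot E=\operatorname{curl}B-3\mathfrak hE-(\beta+1)\mathfrak h^2\sigma+\mathcal Q_1,\qquad \dot B=-\operatorname{curl}E-3\mathfrak hB+\mathcal Q_1. \tag{6}$$

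*Constraints:*
$$\operatorname{div}\sigma=2D\chi-2(\beta+1)\mathfrak h\zeta-\operatorname{curl}\omega+\mathcal Q_0,\qquad (\operatorname{curl}\sigma)_{ab}=B_{ab}+D_{\langle a}\omega_{b\rangle}+\mathcal Q_0, \tag{7}$$
$$\operatorname{div}E=-2(\beta+1)\mathfrak h^2\zeta+\mathcal Q_1,\qquad \operatorname{div}B=-2(\beta+1)\mathfrak h^2\omega+\mathcal Q_1. \tag{8}$$

Equations (3) and (7) show that $E,B\in\mathcal L_1$. The remainders in (6) and (8) have the form $P*(E,B)$. Multiplying the $\zeta$ equation by $\kappa$ gives an equation for $\dot u$ whose remainder is in $\mathcal Q_0$.

The commutators on a spatial tensor $T$ are
$$(D_aT)^{\displaystyle\cdot}-D_a\dot T=\dot u_a\dot T-(D_au^b)D_bT+(B+\dot u*Du)*T,\qquad D_{[a}D_{b]}T=\omega*\dot T+R^\perp*T. \tag{9}$$
By the Gauss equation, $R^\perp$ is a linear combination of $E$, $H(\sigma,\omega)$, terms quadratic in $(\sigma,\omega)$, and
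$$\tfrac13(\mu+\Lambda)-H^2=\tfrac13\mathfrak h\lambda-2\mathfrak h\chi-\chi^2 .$$
Thus $R^\perp\in\mathcal L_1$, and for $T\in\mathcal L_n$,
$$(DT)^{\displaystyle\cdot}=D\dot T-\mathfrak hDT+\mathcal Q_{n+1},\qquad D_{[a}D_{b]}T\in\mathcal Q_{n+1}. \tag{10}$$

### 2.3 Hyperbolic form

Let $X_a=D_a\chi$ and $Y_{ab}=(3\kappa)^{-1/2}D_a\dot u_b$, with $Y$ omitted for dust. Our state vector is
$$U=(\mathfrak h\chi,\ \mathfrak h\sigma,\ \mathfrak h\omega,\ \mathfrak h\zeta,\ \mathfrak h\lambda,\ E,\ B,\ D\omega,\ X,\ Y)\in\mathcal L_1 .$$
Differentiating the equations for $\chi,\dot u,\omega$ and using (10) gives, modulo $\mathcal Q_1$,
$$\dot X_a=\sqrt{\kappa/3}\,D^bY_{ab}+(\beta-2)\mathfrak hX_a,\qquad \dot Y_{ab}=\sqrt{\kappa/3}\,D_bX_a+(\beta-4)\mathfrak hY_{ab},$$
and $(D\omega)^{\displaystyle\cdot}=(\kappa-3)\mathfrak hD\omega$. With (2)–(6) this yields
$$\dot U+A^aD_aU=\mathfrak hMU+\mathcal Q_1 .$$
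The matrices $A^a$ and $M$ are constant in an oriented orthonormal frame and depend only on $\gamma$. The $A^a$ are symmetric and act only on $(E,B)$ and $(X,Y)$. The characteristic speeds are $0,\frac12,1$ and $\sqrt{\gamma-1}$, so $|A^an_a|\le|n|$. Induction with (10) gives
$$(D^jU)^{\displaystyle\cdot}+A^aD_aD^jU=\mathfrak h(M-j)D^jU+\mathcal Q_{j+1}. \tag{11}$$

## 3 Flat FL-like past asymptotics

### 3.1 $G_0$ cosmologies that stay near the flat FL state

A *past tube* is an open set of flow lines along which $H>0$ and $\mu\to\infty$ into the past. Precisely, it is a region with coordinates $(\tau,x)\in(\tau_0,\infty)\times\mathbb B$, where $\tau=-\ln\ell$, $\mathbb B\subset\mathbb R^3$ is an open ball, and $x$ is constant along the flow. We measure the distance from the flat FL state by
$$\mathcal A=|\Omega-1|+\frac{|\sigma|+|\omega|+|\zeta|}{H}.$$
For $\gamma>1$ the last term is a multiple of the Hubble-normalized acceleration.

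The scalar $\mathcal A$ contains no frame or spatial connection variables. In comoving coordinates, a bound on $\mathcal A$ allows even $\partial_i\ln\mu$ to diverge like the inverse of the comoving Hubble radius.

### 3.2 Asymptotic expansions

We write $F=O_\infty(\eta^a)$ if $F$ and all its spatial coordinate derivatives are $O(\eta^a)$, locally uniformly in $x$.

**Theorem 1.** *For each $\gamma\in[1,2)$ there is a $\delta(\gamma)>0$ with the following property. Suppose that a smooth solution satisfies $\mathcal A\le\delta(\gamma)$ on a past tube. Then:*

*(i) The vorticity vanishes. There is a time coordinate $\eta>0$, tending to zero at the singularity along every flow line, such that*
$$ds^2=\eta^{2/\beta}\left[-e^{2\kappa\psi}d\eta^2+e^{2\psi}q_{ij}\,dx^idx^j\right],\qquad \ell=\eta^{1/\beta}e^{\psi}. \tag{12}$$

*(ii) As $\eta\to0$, $q_{ij}$ converges to a smooth Riemannian metric $\hat g_{ij}$ on $\mathbb B$. For every $a$, the fields $\psi$ and $q_{ij}$ agree up to $O_\infty(\eta^a)$ with polynomials in $\eta^2$ and $\xi=\Lambda\eta^{2+2/\beta}$. The coefficients are smooth and are determined by $\hat g$. The expansions may be differentiated any number of times in $\eta$.*

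*(iii) If $\hat R$ and $\hat S_{ij}$ are the scalar curvature and tracefree Ricci tensor of $\hat g$, then*
$$q_{ij}=\hat g_{ij}-\frac{\beta}{\beta+2}\hat S_{ij}\eta^2+O_\infty(\eta^4),\qquad \psi=-\frac{\beta^2\hat R}{12(\beta+2)}\eta^2+\frac{\beta^2\xi}{6(\beta+4)}+O_\infty(\eta^4),$$
$$\frac{\sigma^i{}_j}{H}=-\frac{\beta^2}{\beta+2}\hat S^i{}_j\eta^2+O_\infty(\eta^4),\qquad \Omega=1+\frac{\beta^2\hat R}{6}\eta^2-\frac{\beta^2\xi}{3}+O_\infty(\eta^4),$$
$$\ell^2E^i{}_j=\frac{3\gamma}{3\gamma+2}\hat S^i{}_j+O_\infty(\eta^2).$$

**Theorem 2.** *Suppose that two solutions as in Theorem 1 have the same $\gamma$, $\Lambda$ and $\hat g$. Then for each compact $\mathbb K\subset\mathbb B$ there is an $\eta_0>0$ such that they coincide on $(0,\eta_0)\times\mathbb K$, in the coordinates (12).*

The $\eta^2$ coefficients agree with those of LEUW, whose variables correspond to $\hat{\mathcal S}=\beta^2\hat S/3$ and $\hat\Omega_k=-\beta^2\hat R/6$. Their gauge is comoving to this order. Boundedness of the spatial derivatives and differentiability of the expansions are now conclusions.

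### 3.3 Features of these cosmologies

#### Isotropic initial singularities

Since $2+2/\beta>3$, the bracketed metric in (12) extends across $\eta=0$ by even reflection as a $C^3$ Lorentzian metric. The extension is $C^\infty$ if $\Lambda=0$, and also for dust and radiation with any $\Lambda$. The conformal factor $a=\eta^{1/\beta}$ satisfies $a'/a\to\infty$ and $aa''/a'^2=-\frac12(3\gamma-4)$. The singularity is therefore isotropic in the sense of Goode and Wainwright.

#### Essential arbitrary functions

By Theorem 2, the only free data are $\hat g$ up to diffeomorphism, that is, three functions. For $\Lambda=0$ and $1<\gamma<2$, every 3-metric occurs locally, by the existence theorem of [9].

#### Convergence along individual flow lines

LEUW take their limits at fixed $x$. Because Theorem 1 is local and requires only a small bound, it also applies without uniformity.

**Corollary 1.** *Suppose that $\limsup_{\tau\to\infty}\mathcal A(\tau,x)<\delta(\gamma)$ for every $x\in\mathbb B$. Then $\omega=0$ on the whole tube, and the conclusions of Theorem 1 hold near each point of an open dense subset of $\mathbb B$.*

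*Proof.* The sets $F_n=\{x:\mathcal A(\tau,x)\le\delta(\gamma)\text{ for all }\tau\ge n\}$ are closed and cover $\mathbb B$. By Baire's theorem the union of their interiors is dense. Theorem 1 applies over any ball contained in some $F_n$. By (4), $\omega$ vanishes along the whole of each such flow line. By continuity it vanishes everywhere. ∎

#### The Weyl curvature hypothesis

Tod conjectured that vanishing initial Weyl curvature forces an FL model. Within the class of isotropic singularities this was proved in [8, 9], for the cases listed in Sec. 1. We obtain it with no conformal extension assumed, and for inhomogeneous dust as well.

**Corollary 2.** *In Theorem 1, suppose also that $|E|=o(\mu^{2/(3\gamma)})$ along every flow line. This holds, for example, if $E$ is bounded. Then the solution is an exact FL model, not necessarily flat, near the singularity.*

*Proof.* By (iii), $\hat S=0$, so $\hat g$ has constant curvature by Schur's lemma. The FL model with spatial metric $\ell^2\hat g$ and $\mu=3\beta^{-2}\ell^{-3\gamma}$ has $\mathcal A\to0$ and the same limiting metric. Theorem 2 now applies. ∎

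## 4 Concluding remarks

Theorem 1 is a gap theorem. A solution that stays within a fixed distance of the flat FL state on a tube must converge to it, with $\mathcal A=O(\eta^2)$. Small persistent oscillations, slow convergence and small spikes of ever shorter wavelength are all excluded.

Two restrictions in the theorem are necessary, as standard exact solutions show [18]. Smallness cannot be replaced by boundedness, since the Collins–Stewart Bianchi II solutions have constant nonzero $\mathcal A$. The endpoint $\gamma=2$ cannot be included, since the anisotropic Jacobs solutions have constant $\mathcal A$ that can be arbitrarily small. On the other hand, the bound on the vorticity is redundant for $\gamma>\frac{10}{9}$, by Eq. (21) below.

We have not computed $\delta(\gamma)$, and we do not know whether the exceptional set in Corollary 1 can be nonempty. We make no new claim about late times.

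## Appendix A. Weighted estimates

Fix $s$ with
$$\max\{\tfrac32\beta,\ 3\beta-2\}<s<2\beta, \tag{13}$$
which is possible because $\beta<2$. Fix an integer $m\ge4$ with $m\beta-|M|>s$, and put $k=m+1$.

We may increase $\tau_0$ freely. Since $\lambda/\mathfrak h\to0$, we may assume, after renaming the small constant, that the solution is smooth for $\tau\ge\tau_0>0$ and satisfies
$$|P|+|\zeta|\le\delta\,\mathfrak h .$$
Constants $C$, and those implicit in $O(\delta)$, depend only on $\gamma$. We take $\delta$ small in terms of $\gamma$. Constants $C_*$ may also depend on the solution, on $\delta$ and on the ball chosen below, but never on the parameter $\tau_1$.

### The measure

Put $\partial_0=-\mathfrak h^{-1}u$, so that $\partial_0\tau=1+O(\delta)$ and $|D\tau|\le\delta\mathfrak h$. On tensors, $\partial_0$ acts by the Fermi derivative. We integrate over $\tau\ge\tau_0$ with the measure $dv=\mathfrak h\ell^{-3}d\mathrm{vol}_g$.

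Since $\nabla_a(\ell^{-3}u^a)=0$, the field $\partial_0$ preserves $dv$. Moreover, $dv$ is comparable to $d\tau\,d^3x$ over compact subsets of $\mathbb B$, uniformly in $\tau$. For a spatial vector field $W$ we have $\nabla_aW^a=D_aW^a+\dot u_aW^a$. Hence, for $F$ and $W$ compactly supported in $[\tau_0,\infty)\times\mathbb B$,
$$\int\partial_0F\,dv=\text{b.t.},\qquad \int\mathfrak h^{-1}D_aW^a\,dv=O(\delta)\int|W|\,dv+\text{b.t.} \tag{14}$$
The boundary terms lie on $\tau=\tau_0$, and in every use below they are bounded by $C_*$.

### The weight

Choose a closed ball $\{|x-x_0|\le2\varrho\}\subset\mathbb B$. For large $\tau_1$, put $\tau_2=\tau_1+2s\tau_1/(2-\beta)$ and
$$\vartheta=\min\{2s\tau,\ (2-\beta)(\tau_2-\tau)\},\qquad \varphi=\left(\varrho^2-|x-x_0|^2+e^{-\beta\tau/2}-e^{\beta(\tau-\tau_2)/2}\right)_+,\qquad w=e^{\vartheta}\varphi^{2k}.$$
Thus $\vartheta=2s\tau$ for $\tau\le\tau_1$. For large $\tau_0$, the support of $w$ lies over the ball and in $\tau\le\tau_2+C_*$.

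Applying (9) to the scalars $x^i$ gives $\partial_\tau\ln|Dx^i|\le1+2\delta$, so $\mathfrak h^{-1}|Dx^i|=o(e^{-\beta\tau/2})$. After increasing $\tau_0$ we therefore have, where $\varphi>0$,
$$\mathfrak h^{-1}|D\varphi|\le-\partial_0\varphi\le\beta\left(e^{-\beta\tau/2}+e^{\beta(\tau-\tau_2)/2}\right).$$
Let $G=2k|\partial_0\varphi|/\varphi$ where this exceeds $\delta$, and $G=0$ elsewhere. Then
$$\partial_0w+\mathfrak h^{-1}|Dw|\le(2s+C\delta)w, \tag{15}$$
$$-\partial_0w\le(2-\beta+C\delta+G)w,\qquad \mathfrak h^{-1}|Dw|\le(C\delta+G)w, \tag{16}$$
$$\int wG^a\,dv\le C_*\qquad(0<a\le2k). \tag{17}$$
For (17), use $G^a\le\delta^{a-2k}G^{2k}$ to bound the integral by
$$C_*\int_{\tau_0}^{\tau_2+C_*}e^\vartheta\left(e^{-k\beta\tau}+e^{k\beta(\tau-\tau_2)}\right)d\tau .$$
This is bounded independently of $\tau_1$, because $k\beta>2s$ and $k\beta>2-\beta$.

For a tensor $T$ of dimension $[\text{length}]^{-d}$, write $\bar T=\mathfrak h^{-d}T$ and $\|T\|^2=\int w|\bar T|^2dv$. Define
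$$\mathcal N=\sum_{j\le k}\|\mathcal D^jP\|+\sum_{j\le k-1}\|\mathcal D^j\zeta\| .$$
This is finite, since $w$ has compact support. The symbol $\mathcal R$ stands for any quantity bounded by $C\delta\mathcal N+C_*$.

### Proposition 1

*If $Q\in\mathcal Q_k$ and $T\in\mathcal L_{k-1}$, then $\|Q\|\le\mathcal R$ and $\|(\delta+G)T\|\le\mathcal R$.*

**Proof.** Take either $Z=P$ and $n_0=k$, or $Z=(P,\zeta)$ and $n_0=k-1$. Put
$$y_j=\delta^{-1}\mathfrak h^{-1-j}|\mathcal D^jZ|,\qquad \rho_n=\max_{1\le j\le n}y_j^{1/j},\qquad J_n=\int w\rho_n^{2n}dv .$$
Note that $y_0\le1$. We claim that
$$J_n\le C\delta^{-2}\mathcal N^2+C_*\qquad(1\le n\le n_0). \tag{18}$$

This is immediate for $n=1$. For $n\ge2$, let $I_j=\int wy_j^{2n/j}dv$. If $1\le j<n$, write one factor $\mathcal D^jZ$ in $I_j$ as $\mathcal D(\mathcal D^{j-1}Z)$ and integrate by parts, in time as well as in space. Equations (1) and (14)–(16) give
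$$I_j\le C\int w\,y_{j-1}\,y_j^{2n/j-2}\left[y_{j+1}+(1+G)y_j\right]dv+C_* .$$
No derivatives are commuted here, so no curvature appears. By Young's inequality, the two terms in the integrand are bounded respectively by
$$\rho_n^{2n-j-1}y_{j+1}\le\epsilon\rho_n^{2n}+C_\epsilon y_{j+1}^{2n/(j+1)},\qquad (1+G)\rho_{n-1}^{2n-1}\le\epsilon\rho_n^{2n}+C_\epsilon\left(\rho_{n-1}^{2n-2}+G^{2n}\right).$$
With (17), for every $\epsilon>0$,
$$I_j\le\epsilon J_n+C_\epsilon(I_{j+1}+J_{n-1}+C_*).$$
Descending induction on $j$ gives $I_j\le\epsilon J_n+C_\epsilon(I_n+J_{n-1}+C_*)$, again for every $\epsilon>0$. Since $J_n\le\sum_jI_j$ and $I_n\le\delta^{-2}\mathcal N^2$, Eq. (18) follows by induction on $n$.

Now take a monomial with $r$ factors and $n$ derivatives in total. Use the second choice of $Z$ if it contains $\zeta$, and the first otherwise. If its order is at most $k$, then $n\le n_0$. Its normalized size is at most $C\delta^r\rho_n^n$, or $C\delta^ry_0$ if $n=0$. Its norm is thus at most $C\delta^{r-1}\mathcal N+C_*$. This bounds $\|Q\|$ and $\delta\|T\|$.

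If the order is at most $k-1$, then $n<n_0$. For $n\ge1$,
$$G\rho_n^n\le\delta\rho_{n_0}^{n_0}+C_*G^{n_0/(n_0-n)},$$
and for $n=0$ we have $Gy_0\le G$. Equations (17) and (18) then give $\|GT\|\le\mathcal R$. ∎

### Proposition 2

*(a) Let $T$ have dimension $[\text{length}]^{-d}$ and satisfy $\dot T+A^aD_aT=\mathfrak hM'T+F$, where $A^a$ is zero or as in (11), and $d$ and $M'$ depend only on $\gamma$. If the symmetric part of $M'+d(\beta+1)$ has lowest eigenvalue $\nu>s$, then $\|T\|\le C\|F\|+C_*$.*

*(b) If $\dot\sigma=-3\mathfrak h\sigma+F$, then $\|\sigma\|\le C\|F\|+C_*$.*

**Proof.** By (1),
$$\partial_0|\bar T|^2-\mathfrak h^{-1}D_a\langle A^a\bar T,\bar T\rangle+2\langle(M'+d(\beta+1))\bar T,\bar T\rangle=O(\delta)|\bar T|^2-2\langle\bar F,\bar T\rangle .$$
Multiply by $w$ and integrate. In case (a), Eqs. (14) and (15) give
$$2\nu\|T\|^2\le(2s+C\delta)\|T\|^2+2\|T\|\,\|F\|+C_* .$$
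In case (b), $A^a=0$ and $M'+d(\beta+1)=-(2-\beta)$. We use the identity with the opposite sign. Equation (16) gives
$$2(2-\beta)\|\sigma\|^2\le(2-\beta+C\delta)\|\sigma\|^2+\int wG|\bar\sigma|^2dv+2\|\sigma\|\,\|F\|+C_* .$$
The remaining integral is at most $C_*$, by $|\bar\sigma|\le\delta$ and (17). Both statements follow for small $\delta$. ∎

## Appendix B. Derivation of the past dynamics

We prove Theorem 1 in four stages.

### Stage 0: integral decay

We show that $\mathcal N\le\mathcal R$. Put $a_j=\|D^jU\|$. Throughout, remainders in $\mathcal Q_k$ are estimated by Proposition 1.

*Top order.* Apply Proposition 2(a) to (11) with $j=m$ and $d=m+2$. Here $\nu\ge m\beta-|M|>s$, so $a_m\le\mathcal R$.

*Lowest order.* We claim that $a_0\le Ca_1+\mathcal R$. The tensors $\mathfrak hD(\chi,\sigma,\omega,\zeta)$, $DE$ and $DB$ are components of $DU$ modulo $\mathcal Q_2$, so their norms are at most $a_1+\mathcal R$. This bounds the components $D\omega$, $X$ and $Y$ of $U$.

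The constraint (7) then bounds $B$, and (8) bounds $\zeta$ and $\omega$. We have $\|\lambda\|\le C_*$, since $\bar\lambda=\beta^2\Lambda e^{-2(\beta+1)\tau}$. Proposition 2(a), applied to (2) with $\nu=2\beta$, bounds $\chi$.

For the remaining components put $S=E-\mathfrak h\sigma$. Equations (1), (3) and (6) give
$$\dot S_{ab}=-2\mathfrak hS_{ab}+(\operatorname{curl}B)_{ab}-\mathfrak hD_{\langle a}\dot u_{b\rangle}+\mathcal Q_1,\qquad \dot\sigma_{ab}=-3\mathfrak h\sigma_{ab}-S_{ab}+D_{\langle a}\dot u_{b\rangle}+\mathcal Q_0 .$$
Proposition 2(a), again with $\nu=2\beta$, bounds $S$. Proposition 2(b) then bounds $\sigma$, and hence $E$. This proves the claim.

*Intermediate orders.* For $1\le j<m$, spatial integration by parts and (16) give
$$a_j^2\le Ca_{j-1}a_{j+1}+Ca_j\|(\delta+G)D^{j-1}U\|+C_* .$$
By Proposition 1, $a_j\le\epsilon a_{j-1}+C_\epsilon a_{j+1}+\mathcal R$. Starting from the claim, induction gives $a_j\le Ca_{j+1}+\mathcal R$ for all $j<m$. Therefore
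$$a_j\le\mathcal R\qquad(0\le j\le m). \tag{19}$$

*The last derivative of the shear.* Let $T_b=D^m\sigma_{bc}$, with the other indices suppressed. Then $T\in\mathcal L_{k-1}$, and $\|T\|\le\mathcal R$ by (19). We use the identity
$$|DT|^2=\tfrac12|D_aT_b-D_bT_a|^2+|D^aT_a|^2+D_a\left(T_bD^bT^a-T^aD^bT_b\right)-T_b[D_a,D^b]T^a .$$
In three dimensions $D_{[a}\sigma_{b]c}$ is a linear combination of $\operatorname{curl}\sigma$ and $\operatorname{div}\sigma$. By (7) and (10), the tensors in the first two terms on the right are thus linear in $D^mU$ modulo $\mathcal Q_k$. The commutator applied to $T$ lies in $\mathcal Q_k$. After normalization and integration against $w$, the divergence contributes at most $C\|DT\|\,\|(\delta+G)T\|+C_*$. Hence $\|D^k\sigma\|\le\mathcal R$.

*Time derivatives.* Modulo $\mathcal Q_1$, the quantities $\mathfrak hP$, $\mathfrak h\zeta$, $\dot P$ and all components of $DP$ except $D\sigma$ are linear in $U$. We use (10) to move dots inward and (11) to eliminate them. Every tensor occurring in $\mathcal N$ then becomes, modulo $\mathcal Q_k$ and up to powers of $\mathfrak h$, a linear combination of $D^k\sigma$ and the $D^jU$ with $j\le m$.

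We conclude that $\mathcal N\le C\delta\mathcal N+C_*$. Since $C$ depends only on $\gamma$, we can require $C\delta\le\frac12$. Then $\mathcal N$ is bounded independently of $\tau_1$. Letting $\tau_1\to\infty$ and using Fatou's lemma, we obtain for every compact $\mathbb K\subset\mathbb B$
$$\int_{\tau_0}^\infty\!\!\int_{\mathbb K}e^{2s\tau}\Big(\sum_{j\le k}|\overline{\mathcal D^jP}|^2+\sum_{j\le k-1}|\overline{\mathcal D^j\zeta}|^2\Big)d^3x\,d\tau<\infty. \tag{20}$$
From now on constants may depend on the solution, and all bounds are locally uniform in $x$.

### Stage 1: pointwise decay and the comoving gauge

*Vorticity.* By (4), $\omega$ vanishes either everywhere or nowhere on a flow line. In the second case,
$$\left|\partial_\tau\ln|\bar\omega|+3\beta-2\right|\le|\sigma|/H\le2\delta. \tag{21}$$
By (13) we can take $2\delta<s-(3\beta-2)$. If $\omega\ne0$ somewhere, then $e^{s\tau}|\bar\omega|$ grows on an open set of flow lines. This contradicts (20), so $\omega=0$.

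*Pointwise decay.* At fixed $\tau$, write $\partial_i=W_i+\alpha_iu$ with $W_i$ spatial. Then
$$\alpha_i=-\zeta(W_i)/H,\qquad \partial_\tau|W_i|^2=-2|W_i|^2-2\sigma(W_i,W_i)/H. \tag{22}$$
Hence $\mathfrak h(|W_i|+|\alpha_i|)\le Ce^{(\beta+2\delta)\tau}$.

Around a point at time $\tau$, take a coordinate box of unit length in time and spatial side $\varepsilon=e^{-(\beta+2\delta)\tau}$, and rescale it to unit size. For a spatial tensor $T$, the rescaled gradient of the scalar $|\bar T|$ is at most $C(|\bar T|+|\overline{\mathcal DT}|)$. The four-dimensional embeddings $W^{1,2}\subset L^3$, $W^{1,3}\subset L^6$ and $W^{1,6}\subset L^\infty$ therefore bound $\sup|\bar T|$ by the rescaled $L^2$ norms of $\overline{\mathcal D^jT}$, $j\le3$.

Since $k\ge5$, Eq. (20) bounds these norms by $C\varepsilon^{-3/2}e^{-s\tau}$ when $T$ is $P$, $\mathcal DP$, $\mathcal D^2P$, $\zeta$ or $\mathcal D\zeta$. By (13) we can take $3\delta<s-\frac32\beta$. Then, for some $c>0$,
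$$\bar T=O(e^{-c\tau})\qquad\text{for all }T\in\mathcal L_2. \tag{23}$$
This is the last restriction on $\delta$. We will decrease $c$ when convenient, and assume $c<\frac12$.

*Simultaneity of the singularity.* Since $\omega=0$ and $\dot u=\kappa D\ln\ell$, the 1-form $\ell^{-\kappa}u_a$ is closed. Write it as $-\nabla_at$. Then
$$\partial_\tau t=-\ell^{-\kappa}/H=-\beta\ell^{2-\beta}\left(1+O(e^{-c\tau})\right),$$
so $t$ converges locally uniformly to a function $t_0(x)$.

Equations (22) and (23) give $|W_i|\le C\ell$. At fixed $\tau$, therefore,
$$|\partial_it|=\ell^{-\kappa}|\alpha_i|\le Ce^{(2\beta-2)\tau}|\bar\zeta| .$$
As $s>2\beta-2$, Eq. (20) shows that $\partial_it\to0$ in $L^2(\mathbb K)$ along a sequence $\tau\to\infty$. Thus $t_0$ has zero distributional gradient. It is constant, and we set it to zero.

Define $\eta$ by $t=\frac{\beta}{2-\beta}\eta^{(2-\beta)/\beta}$, and $\psi$ by $\ell=\eta^{1/\beta}e^\psi$. Integrating the formula for $\partial_\tau t$ gives $\psi=O(\eta^c)$. The level sets of $\eta$ are orthogonal to $u$, and the lapse is
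$$N=\ell^{\kappa}\,dt/d\eta=\eta^{1/\beta}e^{\kappa\psi}.$$
This proves (i). From here on, $\partial_i$ is taken at fixed $\eta$.

### Stage 2: bounds on spatial derivatives

Choose a smooth Fermi-propagated spatial frame $e_a$, with connection coefficients $\Gamma_{abc}=g(D_{e_a}e_b,e_c)$. By (9),
$$\dot\Gamma=-H\Gamma+\sigma*\Gamma+\mathcal L_1 .$$
With (23) this gives $\partial_\tau\bar\Gamma=-\beta\bar\Gamma+O(e^{-c\tau})(1+|\bar\Gamma|)$. Gronwall's inequality yields $\bar\Gamma=O(e^{-c\tau})$.

We now use a closed symmetric hyperbolic system of the type introduced by Friedrich and by van Elst and Ellis [19]. Put $K_{ab}=\sigma_{ab}+\chi h_{ab}$ and $v=\sqrt{3/\kappa}\,\dot u$, with $v$ omitted for dust. When $\omega=0$, the first constraint (7) has no remainder and gives $D\chi=\frac13\operatorname{div}K+\frac23(\beta+1)\mathfrak h\zeta$. Equations (2), (3) and (5) become
$$\dot K_{ab}=\sqrt{\kappa/3}\,D_{(a}v_{b)}+\dots,\qquad \dot v_a=\sqrt{\kappa/3}\,D^bK_{ab}+\dots,$$
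where the omitted terms are polynomial in $\mathfrak h,K,v,E,\Lambda$.

Let $\mathfrak h_0=\beta^{-1}\eta^{-1-1/\beta}$, so that $\mathfrak h=\mathfrak h_0e^{-(\beta+1)\psi}$ and $\beta\eta\partial_\eta=e^{\kappa\psi}\mathfrak h_0^{-1}u$. Using frame components, define
$$V=\left(\psi,\ \xi,\ \frac{K}{\mathfrak h_0},\ \frac{v}{\mathfrak h_0},\ \frac{E}{\mathfrak h_0^2},\ \frac{B}{\mathfrak h_0^2},\ \frac{\Gamma}{\mathfrak h_0}\right),\qquad Ne_a=f_a{}^i\partial_i .$$
The equations above, together with (1), (6), (9) and $[\partial_\eta,e_a]=-N(H\delta_a{}^b+\sigma_a{}^b)e_b$, take the form
$$\eta\partial_\eta V+\eta f_a{}^i\tilde A^a\partial_iV=\Phi(V),\qquad \eta\partial_\eta f=\Phi_1(V)f. \tag{24}$$
The $\tilde A^a$ are constant symmetric matrices that annihilate the $\Gamma$ components. The functions $\Phi$ and $\Phi_1$ are smooth and vanish at $V=0$, which is the flat FL solution. The function $\Phi_1$ depends only on $\psi$ and $K/\mathfrak h_0$.

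We know that $V=O(\eta^c)$, so $f$ and $f^{-1}$ are bounded. Let $V'$ denote $V$ without its $\Gamma$ components. Equation (23) and the bound on $\Gamma$ give $\eta\partial_iV'=O(\eta^c)$. Differentiating the equation for $f$ and integrating from a fixed $\eta_0$ then gives $\eta\partial_if=O(\eta^c)$.

Consider the balls $|x-x_0|\le\varrho+L\eta$, where $L$ exceeds the coordinate speeds of (24) and $L\eta_0\le\varrho$. On these balls let
$$\mathcal E_n(\eta)=\|V\|_{H^n}^2+\epsilon^2\|f\|_{H^n}^2 .$$
The standard product, commutator and composition estimates [20] give, for $|\alpha|\le n$,
$$\|\Phi(V)-\Phi'(0)V\|_{H^n}\le C_n\eta^c\|V\|_{H^n},\qquad \|\Phi_1(V)f\|_{H^n}\le C_n\left(\eta^c\|f\|_{H^n}+\|V\|_{H^n}\right),$$
$$\eta\left\|[\partial^\alpha,f_a{}^i]\tilde A^a\partial_iV\right\|_{L^2}\le C_n\eta\left(\|\partial f\|_\infty\|V\|_{H^n}+\|\partial V'\|_\infty\|f\|_{H^n}\right).$$
The lateral boundary terms have a favorable sign as $\eta$ decreases. Consequently
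$$-\eta\partial_\eta\mathcal E_n\le\left(2|\Phi'(0)|+C_n\epsilon+C_{n,\epsilon}\eta^c\right)\mathcal E_n .$$
Choose $\epsilon$ with $C_n\epsilon\le1$. Then $\|V\|_{H^n}\le C_n\eta^{-b}$, where $b=|\Phi'(0)|+\frac12$ is independent of $n$.

On the ball of radius $\varrho$, the Gagliardo–Nirenberg inequality gives
$$\|\partial^jV\|_\infty\le C\|V\|_\infty^{1-\theta}\|V\|_{H^n}^{\theta},\qquad \theta=\frac{j}{n-3/2}.$$
Taking $n$ large for each $j$, we obtain $V=O_\infty(\eta^{c/2})$. By (24), $f=\hat f+O_\infty(\eta^{c/2})$ with $\hat f$ smooth and invertible. Since $q^{ij}=e^{2(1-\kappa)\psi}\sum_af_a{}^if_a{}^j$, there is a smooth Riemannian metric $\hat g$ with $q=\hat g+O_\infty(\eta^{c/2})$.

### Stage 3: the expansions

Put $\Sigma^i{}_j=\sigma^i{}_j/\mathfrak h$ and $z=H/\mathfrak h$. Let ${}^3R$ and ${}^3S$ be the scalar curvature and tracefree Ricci tensor of the slices. The definitions and the irrotational equations (54) and (55) of [17] give
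$$\beta\eta\partial_\eta\psi=e^{(\beta-2)\psi}z-1,\qquad \beta\eta\partial_\eta q_{ij}=2e^{(\beta-2)\psi}q_{il}\Sigma^l{}_j, \tag{25}$$
$$\beta\eta\partial_\eta\Sigma^i{}_j=-e^{(\beta-2)\psi}\left[(2-\beta)z\Sigma^i{}_j+\mathfrak h^{-2}h^{il}\left({}^3S_{lj}-D_{\langle l}\dot u_{j\rangle}-\dot u_{\langle l}\dot u_{j\rangle}\right)\right],$$
$$z^2=1+\tfrac13\beta^2\xi e^{2(\beta+1)\psi}+\tfrac16\Sigma^i{}_j\Sigma^j{}_i-\tfrac16\mathfrak h^{-2}\,{}^3R. \tag{26}$$
Here $\dot u_i=\kappa\partial_i\psi$ and $(\mathfrak h\ell)^{-2}=\beta^2\eta^2e^{2\beta\psi}$. Each term containing $\mathfrak h^{-2}$ is therefore $\eta^2$ times a smooth function of the spatial 2-jet of $(q,\psi)$.

Eliminating $z$, we find that $y=(\psi,\Sigma)$ satisfies
$$(\beta\eta\partial_\eta+2-\beta)\,y=\Psi,\qquad \Psi=\Psi_0(y)+\eta^2\Psi_1+\xi\Psi_2 .$$
The function $\Psi_0$ vanishes quadratically at $y=0$. The functions $\Psi_1,\Psi_2$ are smooth in $\eta^2$, $\xi$, $y$ and the 2-jet. Nonzero homogeneous solutions are unbounded as $\eta\to0$, so
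$$y(\eta)=\frac1\beta\int_0^\eta\left(\frac{\eta'}{\eta}\right)^{(2-\beta)/\beta}\Psi(\eta')\,\frac{d\eta'}{\eta'}. \tag{27}$$

Suppose that $y$ and $q-\hat g$ equal polynomials in $(\eta^2,\xi)$ up to $O_\infty(\eta^a)$, with no constant terms and with coefficients determined by $\hat g$. By Stage 2 this holds for $a=c/2$. In $\Psi$, each error is multiplied by a factor that is $O_\infty(\eta^{c/2})$. Taylor's theorem thus expands $\Psi$ up to $O_\infty(\eta^{a+c/2})$.

The operator in (27) multiplies each monomial by a constant and preserves the order of the error, so $y$ has an expansion to this improved order. Integrating the equation for $q$ in (25) from $\eta=0$ does the same for $q$. Induction gives expansions to all orders. Repeated use of the evolution equations gives the expansions of their $\eta$-derivatives. This proves (ii).

At lowest order,
$$(\beta\eta\partial_\eta+2-\beta)\psi=-\tfrac1{12}\beta^2\hat R\eta^2+\tfrac16\beta^2\xi+O_\infty(\eta^4),$$
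$$(\beta\eta\partial_\eta+2-\beta)\Sigma=-\beta^2\hat S\eta^2+O_\infty(\eta^4).$$
The operator on the left multiplies $\eta^2$ by $\beta+2$ and $\xi$ by $\beta+4$. This gives $\psi$ and $\Sigma$. The other formulas in (iii) follow from (25), (26), $\Omega=z^{-2}$, and the Gauss equation $E_{ab}={}^3S_{ab}+H\sigma_{ab}-\sigma_{c\langle a}\sigma_{b\rangle}{}^c$. ∎

## Appendix C. Uniqueness

We prove Theorem 2. By Theorem 1(ii), the fields $(\psi,q)$ of the two solutions agree to infinite order at $\eta=0$, together with all derivatives.

The two limiting frames $\hat f$ are smooth and orthonormal for $\hat g$, and we may take them equally oriented. After a smooth time-independent rotation of one Fermi frame, they are equal. Each frame satisfies
$$\partial_\eta f_a{}^i=\left[(\kappa-1)\,\partial_\eta\psi\,\delta^i{}_j-\tfrac12q^{il}\partial_\eta q_{lj}\right]f_a{}^j .$$
The coefficients are $O_\infty(\eta)$ and agree to infinite order, so the frames also agree to infinite order. The vector $V$ is obtained from $(\psi,q,f)$ by differentiation, smooth algebraic operations and multiplication by powers of $\eta$. The two vectors $V$ therefore agree to infinite order as well.

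Let $\mathcal E(\eta)$ be the squared $L^2$ norm of the difference of the two pairs $(V,f)$ on the ball $|x-x_0|\le\varrho-L\eta$. Both pairs solve (24), and both are bounded together with their first spatial derivatives. The lateral boundary term now has a favorable sign as $\eta$ increases. The energy estimate for the difference gives $\eta\partial_\eta\mathcal E\le C\mathcal E$. Hence
$$\mathcal E(\eta)\le(\eta/\eta')^C\,\mathcal E(\eta')\longrightarrow0\qquad\text{as }\eta'\to0 .$$
The solutions coincide in this truncated cone. Finitely many such cones cover $(0,\eta_0)\times\mathbb K$ when $\eta_0$ is small. ∎
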